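\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf Modular data whose fusion graph is a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}
\maketitle

\begin{abstract}
\noindent A modular datum is a pair of matrices $(S,T)$ with the formal properties of the modular matrices of a rational conformal field theory. Each self-conjugate index of the datum has a fusion matrix, which is symmetric and has nonnegative integer entries. Suppose that the graph of one such matrix is a tree, with arbitrary loops and edge multiplicities. We prove that the fusion ring is that of $SU(2)$ at some level, or that of the integer-spin part of $SU(2)$ at an odd level. For a path, this settles the classification of orthogonal-polynomial fusion algebras proposed by Caselle, Ponzano and Ravanini in 1990--91, who obtained it when all fusion coefficients are $0$ or $1$. The main step is to show that the fusion matrix and its conjugates by $S$ and $T$ satisfy the Askey--Wilson relations.
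\end{abstract}

\section{Introduction}

This paper is about {\it modular data} \cite{CPR2,Gan}. First we fix some terms. Let $M$ be a symmetric matrix whose rows and columns are indexed by a finite set $\Omega$. The {\it graph} of $M$ has vertex set $\Omega$, and distinct $j,k$ are adjacent when $M_{jk}\ne0$. In particular the graph does not depend on the diagonal of $M$. We write $J(a_0,\dots,a_d)$ for the tridiagonal matrix with diagonal $a_0,\dots,a_d$ and all subdiagonal and superdiagonal entries equal to $1$.

\begin{definition}\label{def:md}
Let $\Omega$ be a finite set with a distinguished element $0$. A {\it modular datum} of {\it rank} $|\Omega|$ is a pair $(S,T)$ of complex matrices indexed by $\Omega$ such that:
\begin{enumerate}
\item $S$ is symmetric and unitary, $S^2$ is a permutation matrix, and each $S_{0j}$ is real and nonzero.
\item $T=\mathrm{diag}(t_j)$, where $t_0=1$ and each $t_j$ is a root of unity.
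\item $(ST)^3$ is a scalar multiple of $S^2$.
\item The numbers $N_{ij}^k=\sum_{l\in\Omega}S_{il}S_{jl}\overline{S_{kl}}/S_{0l}$ are nonnegative integers.
\end{enumerate}
\end{definition}

\noindent The {\it fusion ring} has $\mathbb Z$-basis $\{x_j\}_{j\in\Omega}$ and product $x_ix_j=\sum_kN_{ij}^kx_k$. We denote the permutation $S^2$ by $j\mapsto\bar\jmath$, and call $j$ {\it self-conjugate} if $\bar\jmath=j$. The {\it fusion matrix} of $i$ is $N_i=(N_{ij}^k)_{j,k}$. When $i$ is self-conjugate this matrix is symmetric, and its graph is the {\it fusion graph} of $i$.

\begin{remark}
Some authors also require that $S_{0j}>0$, or that the associated representation of the modular group have a congruence kernel. We make neither assumption. Nor do we assume that the datum comes from a tensor category.
\end{remark}

\noindent Modular data arise in conformal field theory \cite{Fuc,Gan} and in the theory of tensor categories \cite{BNRW,EGNO}. The following standard examples have fusion graphs that are paths.

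\begin{example}\label{ex:su2}
For $d\ge1$ define square matrices of size $d+1$ by
\[
\cA_d=J(0,\dots,0),\qquad \cB_d=J(0,\dots,0,1),\qquad \cB'_d=J(0,1,\dots,1).
\]
For $n\ge3$, the modular datum of $SU(2)$ at level $n-2$ is
\[
S_{jk}=\sqrt{\tfrac2n}\,\sin\frac{\pi(j+1)(k+1)}{n},\qquad
t_j=\exp\frac{\pi\sqrt{-1}\,j(j+2)}{2n},\qquad 0\le j,k\le n-2 .
\]
For $n=d+2$ we have $N_1=\cA_d$. For $n=2d+3$, keep only the even indices and multiply $S$ by $\sqrt2$. This gives a modular datum of rank $d+1$, the {\it integer-spin part}. In it $N_2=\cB'_d$, and $N_{2d}=\cB_d$ after a reordering of the indices.
\end{example}

\noindent Caselle, Ponzano and Ravanini \cite{CPR1} studied the fusion rings whose basis is a sequence of orthogonal polynomials in one self-conjugate basis element. Equivalently, some fusion graph is a path. Their result implies the following.

\begin{theorem}\label{thm:cpr}
{\rm \cite{CPR1}, \cite[Section 4]{CPR2}} Suppose that a modular datum of rank $d+1\ge2$ has a self-conjugate index whose fusion graph is a path, and that $N_{ij}^k\le1$ for all $i,j,k$. Then the fusion matrix of this index is $\cA_d$, $\cB_d$ or $\cB'_d$, for a suitable ordering of $\Omega$.
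\end{theorem}

\noindent For larger fusion coefficients they carried out numerical searches. The abstract of \cite{CPR1} allows for one more series. In \cite[Section 4]{CPR2} they report that the searches seem to confirm that the two series of rings in Example \ref{ex:su2} are the only consistent ones. The survey \cite{Fuc} records only partial results for the general case. Other classification results that we know of either assume that the Perron--Frobenius eigenvalue is less than $2$ (see \cite{dBG} and \cite[Section 5]{CPR2}), or bound the rank \cite{Atlas,Eho,GK,NRW}.

\medskip
\noindent Our main result removes the bound on the fusion coefficients in Theorem \ref{thm:cpr}, and replaces the path by any tree.

\begin{theorem}\label{thm:main}
Suppose that a modular datum of rank $d+1\ge2$ has a self-conjugate index whose fusion graph is a tree. Then the fusion matrix of this index is $\cA_d$, $\cB_d$ or $\cB'_d$, for a suitable ordering of $\Omega$ that starts with $0$. Consequently the fusion ring is that of $SU(2)$ at level $d$, or that of the integer-spin part of $SU(2)$ at level $2d+1$.
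\end{theorem}

\noindent The consistency conditions in \cite{CPR2} include certain duality constraints on the conformal weights. We need only that the weights are rational, which is condition (ii) of Definition \ref{def:md}; compare \cite{Vafa}. Theorem \ref{thm:main} will be deduced from the next result.

\begin{theorem}\label{thm:aw}
Let $(S,T)$ be a modular datum of rank at least $3$, and let $1$ be a self-conjugate index whose fusion graph is a tree. Put
\[
A=N_1,\qquad A^*=SAS^{-1},\qquad B=TAT^{-1},\qquad \theta_0=S_{01}/S_{00}.
\]
Assume that $A$ is not $\cA_2$ in any ordering of $\Omega$. Then the tree is a path with endpoint $0$. Moreover there are a complex number $u\ne0$ and a real number $w$ such that
\begin{align}
B&=uAA^*+\bar uA^*A+w(A+A^*-\theta_0I),\label{aw1}\\
A&=uA^*B+\bar uBA^*+w(A^*+B-\theta_0I),\label{aw2}\\
A^*&=uBA+\bar uAB+w(B+A-\theta_0I).\label{aw3}
\end{align}
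\end{theorem}

\noindent Here the star is part of the name $A^*$ and does not indicate an adjoint. Equations (\ref{aw1})--(\ref{aw3}) are a cyclically symmetric form \cite{Ter2} of the Askey--Wilson relations of Zhedanov \cite{Zhe}. When the graph is known to be a path, $(A,A^*)$ is a Leonard pair \cite{Ter1}, and this part of our argument has close precedents. Terwilliger and Vidunas \cite{TV} proved that every Leonard pair satisfies Askey--Wilson relations. As in their Section 5, we read such relations entry by entry to constrain the eigenvalues and the diagonal. Nomura and Terwilliger \cite{NT} showed that the maps which are tridiagonal in both eigenbases of a Leonard pair are spanned by $I,A,A^*,AA^*,A^*A$. Lemmas \ref{lem:vanish} and \ref{lem:rel} below adapt this to trees. For paths, the modular relation was studied by Chihara and Stanton \cite{CS}, and cyclically symmetric triples by Curtin \cite{Cur}. What we add is the reduction from trees to paths, and the solution of the integrality conditions.

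\medskip
\noindent The paper is organized as follows. Section 2 contains facts about nonnegative matrices and roots of unity. Section 3 sets up the duality between $A$ and $A^*$. We prove Theorem \ref{thm:aw} in Section 4 and Theorem \ref{thm:main} in Section 5. In Section 6 we return to Example \ref{ex:su2}, apply the result to tensor categories, and show that the hypotheses on $T$ are needed.

\section{Preliminaries}

We write $\rho(M)$ for the spectral radius of a matrix $M$. Recall that if a nonnegative matrix has a positive eigenvector, then the corresponding eigenvalue is its spectral radius. The next lemma is standard.

\begin{lemma}\label{lem:pf}
Let $M$ be a nonnegative symmetric matrix whose graph is connected.
\begin{enumerate}
\item $\rho(M)$ is a simple eigenvalue with a positive eigenvector. If $M$ has a nonzero diagonal entry, all other eigenvalues have smaller absolute value.
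\item Let $M'\neq M$ be a nonnegative symmetric matrix that is entrywise at most some principal submatrix of $M$. Then $\rho(M')<\rho(M)$.
\item The number of distinct eigenvalues of $M$ exceeds the diameter of the graph.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:small}
Let $M$ be a symmetric tridiagonal matrix of size $d+1\ge3$ with nonnegative integer entries, connected graph, and $M_{00}=0$. If $\rho(M)\le2$ then $M$ is $\cA_d$, $\cB_d$ or $J(0,1,0)$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:pf}(ii) to the matrices $(2)$, $\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$ and $J(0,1,0)$, each of which has spectral radius $2$.
\end{proof}

\noindent We say that a matrix $M$ is {\it supported on} a graph if $M_{jk}=0$ for all distinct nonadjacent vertices $j,k$.

\begin{lemma}\label{lem:flow}
Let $M$ be an antisymmetric matrix supported on a finite tree. If $Mv=0$ for a vector $v$ with no zero coordinate, then $M=0$.
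\end{lemma}
\begin{proof}
Let $l$ be a leaf with neighbor $j$. Row $l$ of $Mv=0$ gives $M_{lj}=0$, so row $l$ and column $l$ vanish. Delete $l$ and use induction.
\end{proof}

\noindent We turn to roots of unity. Divisibility always refers to the ring of all algebraic integers. For a prime $p$, let $\nu$ be an extension of the $p$-adic valuation to $\overline{\mathbb Q}$ with $\nu(p)=1$. For a root of unity $\zeta\ne1$ it is well known that
\begin{equation}\label{val}
\nu(1-\zeta)=\begin{cases}1/\bigl(p^{k-1}(p-1)\bigr)&\text{if $\zeta$ has order $p^k$},\\ 0&\text{if the order of $\zeta$ is not a power of $p$.}\end{cases}
\end{equation}
In particular, if an integer $n\ge2$ divides $1-\zeta$, then $n=2$ and $\zeta=-1$.

\begin{lemma}\label{lem:roots}
Let $q,r$ be roots of unity other than $\pm1$, and let $m,n$ be positive integers such that
\begin{equation}\label{mn}
m(1+q)(1-qr^2)=n(1+r)(1-rq^2)\ne0 .
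\end{equation}
Then $m=n$.
\end{lemma}
\begin{proof}
Suppose not. By symmetry we may assume that $n>m$, and we may also assume that $m,n$ are coprime. Then $n$ divides $(1+q)(1-qr^2)$. Let $p$ be a prime factor of $n$. Since $-q$ has order at least $3$, we have $\nu(1+q)\le1/2$. By (\ref{val}) one of the following holds:
\begin{itemize}
\item[(a)] $p=2$ and $qr^2=-1$;
\item[(b)] $p=2$, and $-q$, $qr^2$ both have order $4$;
\item[(c)] $p=3$, and $-q$, $qr^2$ both have order $3$.
\end{itemize}
The conditions on $qr^2$ exclude one another, and $\nu(n)\le3/2$. Hence $n=p$.

In case (a) we have $m=1$, and (\ref{mn}) becomes $r(r^2-1)=(r+1)(r^3-1)$. So $r^2=-1$ and $q=1$, a contradiction.

In case (b) both $q$ and $r$ have order $4$. Taking absolute values in (\ref{mn}) gives $2m=2n$, a contradiction.

In case (c), taking absolute values gives $m=|1+r|\,|1-rq^2|$. Here $q$ has order $6$, and $r^2=-1$ or $r^2=q$. If $r^2=-1$, then $rq^2$ has order $12$ and $m^2=2(2\pm\sqrt3)$. If $r^2=q$, then $r$ has order $12$, $rq^2=-r^{-1}$, and $m=2\pm\sqrt3$. Both are impossible.
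\end{proof}

\section{General setting}

The following notation is in force through Section 5.

\begin{definition}\label{def:set}
Let $(S,T)$ be a modular datum of rank at least $2$, and put $C=S^2$. Let $1$ be a self-conjugate index whose fusion graph $\Gamma$ is a tree. Let $A,A^*,B$ be as in Theorem \ref{thm:aw}. For $j\in\Omega$ put
\[
a_j=A_{jj},\qquad \theta_j=S_{1j}/S_{0j},\qquad v_j=S_{0j}/S_{00}.
\]
Let $v$ be the column vector $(v_j)$, and let $e_j$ be the standard basis vectors.
\end{definition}

\noindent We list some immediate consequences of Definition \ref{def:md}. The matrix $C$ is an involution, and $\overline{S_{jk}}=S_{\bar\jmath k}$. In particular $\bar0=0$. The numbers $\theta_j$ are real, and $\theta_{\bar\jmath}=\theta_j$. The numbers $v_j$ are real and nonzero, with $v_0=1$ and $v_1=\theta_0$. The matrix $C$ commutes with $S$ and $ST$, so $t_{\bar\jmath}=t_j$. By condition (iv) we have $A=S\,\mathrm{diag}(\theta_j)\,S^{-1}$. Therefore $A$ commutes with $C$, and
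\[
A^*=\mathrm{diag}(\theta_j).
\]
Also $Ae_0=e_1$. Thus $0$ is a leaf of $\Gamma$ with neighbor $1$, and $a_0=0$, $A_{01}=1$.

The fusion ring is commutative with identity $x_0$. For the bilinear form that makes the $x_j$ orthonormal, the adjoint of multiplication by $x_j$ is multiplication by $x_{\bar\jmath}$. For each $l$ the formula $\chi_l(x_j)=S_{jl}/S_{0l}$ defines a character of the ring. The vector $(\chi_l(x_j))_j$ is an eigenvector of $N_i$ with eigenvalue $\chi_l(x_i)$. Hence all $\chi_l(x_j)$ are algebraic integers, including the $\theta_j$ and the $v_j$. Moreover
\begin{equation}\label{codeg}
\sum_j|\chi_l(x_j)|^2=S_{0l}^{-2}=v_l^{-2}\sum_jv_j^2 .
\end{equation}

Let $\mathcal M$ be the algebra of matrices that commute with $C$. It contains $A,A^*,B$ and is closed under transposition. For $K\in\mathcal M$ put $K^\sharp=SKS^{-1}$.

\begin{lemma}\label{lem:sharp}
The map $\sharp$ is an automorphism of $\mathcal M$ whose square is the identity. It commutes with transposition. It exchanges $A$ with $A^*$, and $B$ with $B^t=T^{-1}AT$.
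\end{lemma}
\begin{proof}
For $K\in\mathcal M$ we have $SKS^{-1}=S^{-1}KS$. As $S$ is symmetric, this gives all assertions except the one about $B$. Condition (iii) of Definition \ref{def:md} can be written
\begin{equation}\label{sts}
STS=c\,T^{-1}ST^{-1}
\end{equation}
for a scalar $c$. Since $T$ commutes with $A^*$, we get
\[
B^\sharp=(STS)A^*(STS)^{-1}=T^{-1}SA^*S^{-1}T=T^{-1}AT. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rows}
For every $j\in\Omega$,
\begin{align}
\sum_kA_{jk}v_k&=\theta_0v_j,\label{row1}\\
\sum_kA_{jk}\theta_kv_k&=\theta_1\theta_jv_j,\label{row2}\\
\sum_kA_{jk}t_kv_k&=t_1t_j\theta_jv_j.\label{row3}
\end{align}
\end{lemma}
\begin{proof}
We have $Se_0=S_{00}v$ and $Se_1=S_{00}A^*v$. Apply $AS=SA^*$ to $e_0$ and $e_1$ to get (\ref{row1}) and (\ref{row2}). Apply $B^tS=SB$ to $e_0$, and use $Be_0=t_1e_1$, to get (\ref{row3}).
\end{proof}

\begin{lemma}\label{lem:vanish}
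Let $K\in\mathcal M$, and assume that $K^\sharp$ is supported on $\Gamma$.
\begin{enumerate}
\item If $K$ is antisymmetric and $Ke_0=0$, then $K=0$.
\item If $K$ is symmetric and $Ke_0=Ke_1=0$, then $KA=AK$.
\item If $K$ is as in (ii) and is itself supported on $\Gamma$, then $K=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The matrix $K^\sharp$ is antisymmetric and $K^\sharp Se_0=SKe_0=0$. Apply Lemma \ref{lem:flow}.

(ii) The matrix $KA-AK$ is antisymmetric and annihilates $e_0$. Its image under $\sharp$ is $K^\sharp A^*-A^*K^\sharp$, which is supported on $\Gamma$. Apply (i).

(iii) Let $i,k$ be distinct neighbors of a vertex $j$. The $(i,k)$-entry of $KA=AK$ reads $K_{ij}A_{jk}=A_{ij}K_{jk}$. So the ratio $K_{jk}/A_{jk}$ is the same on all edges. It is zero on the edge $\{0,1\}$, so $K$ is diagonal. A diagonal matrix that commutes with $A$ is scalar, because $\Gamma$ is connected. Finally $K_{00}=0$.
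\end{proof}

\section{The proof of Theorem \ref{thm:aw}}

Throughout this section the rank is at least $3$, and $A$ is not $\cA_2$ in any ordering. To apply Lemma \ref{lem:vanish} we must control the neighbors of the vertex $1$.

\begin{definition}
A neighbor $z$ of $1$ is {\it bare} if $z$ is a leaf of $\Gamma$ and $a_z=0$. Equivalently, $x_1x_z=A_{1z}x_1$.
\end{definition}

\noindent The vertex $0$ is bare. The map $j\mapsto\bar\jmath$ preserves $A$ and fixes $1$, so it preserves the set of bare vertices.

\begin{lemma}\label{lem:prod}
Let $y,z$ be neighbors of $1$ such that $y$ is not bare and $z\notin\{y,\bar y\}$. Then $x_zx_y=A_{1z}x_y$, and $z$ is bare.
\end{lemma}
\begin{proof}
Put $P=x_zx_y$. Both $x_y$ and $x_z$ occur in $x_1^2$. Hence each $x_k$ that occurs in $P$ occurs in both $x_1^2x_z$ and $x_1^2x_y$, so $k$ is within distance $2$ of both $z$ and $y$. As $\Gamma$ is a tree, $k$ is $1$ or a neighbor of $1$. The coefficient of $x_1$ in $P$ is $A_{z\bar y}=0$. So $P=\sum_km_kx_k$, where $k$ runs over the neighbors of $1$ and $m_k\ge0$. Moreover
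\begin{equation}\label{msum}
\sum_km_kA_{1k}=\langle x_1P,x_1\rangle=\langle x_1x_z,x_1x_{\bar y}\rangle=A_{1z}A_{1y}.
\end{equation}
Since $y$ is not bare, there is $l\ne1$ with $A_{yl}>0$; possibly $l=y$. The coefficient of $x_l$ in $x_1P$ is $m_yA_{yl}$. Writing $x_1P=(x_1x_z)x_y$, we see that this coefficient is at least $A_{1z}A_{yl}$. Thus $m_y\ge A_{1z}$, and (\ref{msum}) forces $P=A_{1z}x_y$. If $z$ were not bare, the same argument would give $P=A_{1y}x_z$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bare}
Every bare vertex $z$ satisfies $\theta_z=\theta_0$ and $t_z=1$.
\end{lemma}
\begin{proof}
For any bare $z$, Lemma \ref{lem:rows} with $j=z$ gives
\begin{equation}\label{bare}
v_z=A_{1z},\qquad \theta_1(\theta_z-\theta_0)=0,\qquad t_z\theta_z=\theta_0 .
\end{equation}
Suppose that $\theta_z\ne\theta_0$ for some bare $z$. Then $\theta_1=0$ and $\theta_z=-\theta_0$. We will show that $A=\cA_2$, contrary to assumption.

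Note that $\chi_1(x_j)=\theta_jv_j/\theta_0$ for all $j$, so $\chi_1(x_z)=-A_{1z}$. Applying $\chi_1$ to the identity in Lemma \ref{lem:prod}, we find that $\theta_y=0$ for each neighbor $y$ of $1$ that is not bare. So (\ref{row2}) with $j=1$ reads
\begin{equation}\label{baresum}
\sum_{k\text{ bare}}A_{1k}^2\theta_k=0 .
\end{equation}
Put $K=AA^*A$. Then $Ke_0=0$ because $\theta_1=0$, and $Ke_1=0$ by (\ref{baresum}). Also $K^\sharp=A^*AA^*$ is supported on $\Gamma$. By Lemma \ref{lem:vanish}(ii), $A^2A^*A=AA^*A^2$. For a path $i,j,k,l$ in $\Gamma$, the $(i,l)$-entry of this equation gives $\theta_j=\theta_k$. The vertices that are not leaves form a subtree containing $1$. Hence $\theta_j=0$ for all of them.

Let $l$ be a leaf with $\theta_l\ne0$. By (\ref{row2}) we have $a_l=0$. Comparing (\ref{row1}) and (\ref{row3}) we then get $|\theta_l|=|\theta_0|$. So all eigenvalues of $A$ lie in $\{0,\pm\theta_0\}$, and $x_1^3=\theta_0^2x_1$. It follows that $x_1x_k$ is a multiple of $x_1$ whenever $x_k$ occurs in $x_1^2$. Therefore $a_1=0$ and all neighbors of $1$ are bare. So $\Gamma$ is a star and the matrix $A$ has rank $2$. By (\ref{bare}) each bare vertex $k$ has $\theta_k\ne0$, so $0,z$ are the only ones. Now (\ref{baresum}) gives $A_{1z}=1$, and $A=\cA_2$.

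Thus $\theta_z=\theta_0$ for all bare $z$, and $t_z=1$ by (\ref{bare}).
\end{proof}

\begin{lemma}\label{lem:rel}
There are $u\in\mathbb C$ and $w\in\mathbb R$ that satisfy {\rm(\ref{aw1})--(\ref{aw3})}.
\end{lemma}
\begin{proof}
We treat the antisymmetric and symmetric parts of $B$ separately. By Lemma \ref{lem:sharp}, the antisymmetric matrices $AA^*-A^*A$ and $B-B^t$ have images under $\sharp$ that are supported on $\Gamma$. They send $e_0$ to $(\theta_0-\theta_1)e_1$ and $(t_1-t_1^{-1})e_1$ respectively. The first matrix is nonzero, because $\Gamma$ is connected and $A^*$ is not scalar. By Lemma \ref{lem:vanish}(i), $\theta_0\ne\theta_1$ and
\begin{equation}\label{anti}
B-B^t=\mu(AA^*-A^*A),\qquad \mu=\frac{t_1-t_1^{-1}}{\theta_0-\theta_1}\in\sqrt{-1}\,\mathbb R .
\end{equation}

Next consider the real symmetric matrices
\begin{equation}\label{five}
I,\quad A,\quad A^*,\quad AA^*+A^*A,\quad B+B^t .
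\end{equation}
They lie in $\mathcal M$, are supported on $\Gamma$, and are permuted by $\sharp$. Let $K$ be a linear combination of them. For a neighbor $k$ of $1$, the ratio $K_{1k}/A_{1k}$ depends on $k$ only through the pair $(\theta_k,t_k)$. By Lemmas \ref{lem:prod} and \ref{lem:bare} this pair takes at most two values. Counting also $K_{00}$ and $K_{11}$, we see that $Ke_0=Ke_1=0$ amounts to at most four real linear conditions. By Lemma \ref{lem:vanish}(iii), the five matrices (\ref{five}) are linearly dependent over $\mathbb R$.

The first four are independent. Indeed $I,A,A^*$ are independent, as $A$ is not diagonal and $A^*$ is not scalar. If $AA^*+A^*A$ were in their span, then $\theta_j+\theta_k$ would be the same for all edges $\{j,k\}$. Then $A$ would have at most two eigenvalues, contradicting Lemma \ref{lem:pf}(iii).

So $B+B^t$ is a unique real combination of the first four matrices. It is fixed by $\sharp$, so $A$ and $A^*$ have equal coefficients. Together with (\ref{anti}) this gives (\ref{aw1}); the coefficient of $I$ is found from the $(0,0)$-entry. To get (\ref{aw2}), transpose (\ref{aw1}) and conjugate by $T$. To get (\ref{aw3}), apply $\sharp$ to (\ref{aw2}) and transpose.
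\end{proof}

\noindent For adjacent vertices $j,k$, the $(k,j)$-entry of (\ref{aw1}) gives
\begin{equation}\label{edge}
t_k/t_j=u\theta_j+\bar u\theta_k+w .
\end{equation}

\begin{lemma}\label{lem:u}
In Lemma \ref{lem:rel} we have $u\ne0$.
\end{lemma}
\begin{proof}
Suppose that $u=0$. By (\ref{edge}), $t_k/t_j=w$ for adjacent $j,k$, so $w\neq0$. The off-diagonal entries of (\ref{aw3}) give $w(1+w)=0$, so $w=-1$. The diagonal entries then give $\theta_j=\theta_0-2a_j$ for all $j$. Since $\sum_j\theta_j=\sum_ja_j$, the $\theta_j$ are rational, and hence are integers.

The largest eigenvalue of $A$ is $\theta_0$. By Lemma \ref{lem:pf}(i) we have $a_j>0$ and $|\theta_j|<\theta_0$ for all $j\ne0$. So $0$ is the only bare vertex. By Lemma \ref{lem:prod}, the other neighbors of $1$ form a set $\{y,\bar y\}$. Eliminating their contribution from (\ref{row1}) and (\ref{row2}) at $j=1$, we obtain
\[
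\theta_0(\theta_1^2-a_1\theta_1-1)=\theta_y(\theta_0^2-a_1\theta_0-1).
\]
Thus $\theta_0$ divides $\theta_y$, so $\theta_y=0$. Then $\theta_1(\theta_1-a_1)=1$. This forces $a_1=0$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:aw}]
It remains to show that $\Gamma$ is a path. Put $q=-\bar u/u$. For distinct neighbors $i,k$ of a vertex $j$, the $(i,k)$-entry of (\ref{aw3}) gives
\begin{equation}\label{two}
t_it_k=q\,t_j^2 .
\end{equation}
Call the distance from $0$ to a vertex its {\it depth}. By (\ref{two}) and induction, $t_k$ depends only on the depth of $k$. By (\ref{edge}) and Lemma \ref{lem:u}, the same is true of $\theta_k$. By Lemma \ref{lem:pf}(iii), different depths must then give different values of $\theta_k$.

Suppose that a vertex $j$ has at least three neighbors. Choose a neighbor $i$ of smaller depth and two neighbors $k,l$ of larger depth. By (\ref{two}), $t_it_l=t_kt_l$. So $t_i=t_k$, and then $\theta_i=\theta_k$ by (\ref{edge}). This is a contradiction. Therefore $\Gamma$ is a path, and the leaf $0$ is an endpoint.
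\end{proof}

\noindent We close the section by writing out the relations in coordinates. Label the path $0,1,\dots,d$. Put
\[
b_i=A_{i-1,i},\qquad r_i=t_i/t_{i-1}\qquad(1\le i\le d),
\]
so that $b_1=1$. Put $r=r_1$, $q=-\bar u/u$ and $\lambda=u+\bar u=u(1-q)$.

\begin{corollary}\label{cor:eq}
The numbers $\theta_0,\dots,\theta_d$ are distinct, $q$ and $r$ are roots of unity, and $t_2=qr^2\ne1$. For $1\le i\le d$,
\begin{gather}
r_i=rq^{i-1}=u\theta_{i-1}+\bar u\theta_i+w,\label{e1}\\
a_{i-1}(r_i-q)+a_i(1-qr_i)+(w/u)(1+r_i)=0.\label{e2}
\end{gather}
For $0\le i\le d$, with the terms containing $b_0$ or $b_{d+1}$ omitted,
\begin{gather}
a_i(1-w-\lambda\theta_i)=w(\theta_i-\theta_0),\label{e3}\\
\theta_i=\lambda a_i^2+2wa_i-w\theta_0+ub_i^2(r_i-qr_i^{-1})+ub_{i+1}^2(r_{i+1}^{-1}-qr_{i+1}).\label{e4}
\end{gather}
\end{corollary}
\begin{proof}
We saw above that the $\theta_i$ are distinct. Equation (\ref{e1}) follows from (\ref{edge}) and (\ref{two}). If $t_2=t_0$, then (\ref{edge}) with $j=1$ would give $\theta_2=\theta_0$. Equation (\ref{e3}) is the $(i,i)$-entry of (\ref{aw1}). Equations (\ref{e2}) and (\ref{e4}) are the $(i,i-1)$-entry and the $(i,i)$-entry of (\ref{aw3}).
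\end{proof}

\section{The proof of Theorem \ref{thm:main}}

In the next four lemmas we keep the assumptions and notation of Section 4. In particular $d\ge2$ and $A\ne\cA_2$. We first deal with $q=\pm1$.

\begin{lemma}\label{lem:q1}
We have $q\ne1$.
\end{lemma}
\begin{proof}
Suppose that $q=1$. Then $u$ is purely imaginary and $\lambda=0$. By (\ref{e1}), $\theta_i=\theta_0+i\delta$ for some $\delta\ne0$, the number $r$ is not real, and $2w=r+r^{-1}$. By (\ref{e3}), $a_i=ia$ where $a=w\delta/(1-w)$.

Put $b_0=b_{d+1}=0$. By (\ref{e4}), $b_i^2-b_{i+1}^2$ is an affine function of $i$ for $0\le i\le d$. So $b_i^2$ is a polynomial in $i$ of degree at most $2$. As $b_1=1$, we get $b_i^2=i(d+1-i)/d$. Hence $b_2^2<2$, so $b_2=1$ and $d=2$.

Now $A=J(0,a,2a)$, whose eigenvalues are $a$ and $a\pm\sqrt{a^2+2}$. Thus $\delta^2=a^2+2$, and $\delta$ is irrational. Moreover
\[
r+r^{-1}=2w=\frac{2a}{a+\delta}=a(\delta-a).
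\]
Every conjugate of $r+r^{-1}$ has absolute value at most $2$. So $a(a+\sqrt{a^2+2})\le2$. This gives $a=0$ and $A=\cA_2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:qm1}
If $q=-1$, then $A$ is $\cA_d$ or $\cB_d$.
\end{lemma}
\begin{proof}
Here $u$ is real. By (\ref{e1}) each $r_i$ is $\pm1$, so $T^2=I$ and $t_2=-1$. Since the $\theta_j$ are distinct, $C=I$ and $S$ is real. By (\ref{sts}), $STS=cTST$ with $c=\pm1$.

We use the Galois symmetry of \cite{dBG,CG}. The entries of $S$ are algebraic by (\ref{codeg}). Let $\sigma$ be an automorphism of $\overline{\mathbb Q}$. It sends each column of $S$ to an eigenvector of $A$ whose coordinates have sum of squares $1$. So $\sigma(S)=SG$ for a signed permutation matrix $G$. Transposing gives $\sigma(S)=G^{-1}S$, and hence $\sigma^2(S)=G^{-1}SG$. Applying $\sigma$ to $STS=cTST$, we get $G^{-1}(STS)G=cT\sigma(S)T$. Therefore
\[
T'\sigma^2(S)T'=T\sigma(S)T,\qquad\text{where } T'=G^{-1}TG .
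\]
Both $T$ and $T'$ are diagonal with entries $\pm1$. So $\sigma(S_{jk})=\pm S_{jk}$ for all $j,k$ and all $\sigma$. Consequently each $v_j^2$ is rational, and hence is a positive integer.

Let $l$ satisfy $\theta_l=\rho(A)$. The vector $(\chi_l(x_j))_j$ is positive and is an eigenvector of every fusion matrix. So $\chi_l(x_j)=\rho(N_j)\ge|v_j|$ for all $j$. Since $v_l^2\ge1$, equation (\ref{codeg}) forces equality. In particular $\rho(A)=|\theta_0|$.

Adding (\ref{row1}) and (\ref{row3}) at $j=1$ gives $2=\theta_0(\theta_0+\theta_1-a_1-a_1t_1)$. So the integer $\theta_0^2$ divides $4$, and $\rho(A)\le2$. By Corollary \ref{cor:small} it remains to exclude $A=J(0,1,0)$. This matrix has eigenvalues $2,0,-1$, so we would have $\theta_0=2$ and $v=(1,2,1)^t$. Then the right side of (\ref{codeg}) at the index $1$ would be $3/2$, which is not an algebraic integer.
\end{proof}

\noindent Now let $q\ne\pm1$. Then $\lambda\ne0$ and $u$ is not real. By (\ref{e1}) no $r_i$ is real. Put
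\[
y_i=\theta_i+w/\lambda,\qquad g=u(1-q^2)=\lambda(1+q).
\]
Equation (\ref{e1}) and its complex conjugate read $r_i=u(y_{i-1}-qy_i)$ and $r_i^{-1}=u(y_i-qy_{i-1})$. Solving them, we find
\begin{equation}\label{y}
gy_0=r+qr^{-1},\qquad gy_i=qr_i+r_i^{-1}\quad(1\le i\le d).
\end{equation}

\begin{lemma}\label{lem:loop}
If $q\ne\pm1$ and $a_1\ne0$, then $A=\cB'_d$.
\end{lemma}
\begin{proof}
Eliminating $w/u$ from the cases $i=1,2$ of (\ref{e2}) gives
\[
a_1(1+q)(1-qr^2)=a_2(1+r)(1-rq^2).
\]
The left side is nonzero. By Lemma \ref{lem:roots}, $a_1=a_2$; call this number $a$. The cases $i=1,2$ of (\ref{e3}) now give $w=-\lambda a$ and $1-w=\lambda\theta_0$. Substituting these back into (\ref{e3}), we find that $a_i=a$ for $1\le i\le d$.

We have $y_i=\theta_i-a$ and $\lambda y_0=1$. By (\ref{y}), $r+qr^{-1}=1+q$. Since $r\ne1$ this gives $r=q$, and then
\begin{equation}\label{yi}
y_i=y_0\,\frac{q^{i+1}+q^{-i}}{1+q}\qquad(0\le i\le d).
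\end{equation}
Put $\beta=q+q^{-1}$. The case $i=0$ of (\ref{e4}) reads $\theta_0(1+w)=\lambda(1+\beta)$. Multiplying by $y_0$, we obtain
\begin{equation}\label{y0}
y_0^2=a^2+1+\beta .
\end{equation}
Note that $1+\beta\ne0$, because $q^3=t_2\ne1$.

The fraction in (\ref{yi}) is an algebraic integer. So $y_0$ divides $\sum_iy_i=\mathrm{tr}\,A-(d+1)a=-a$. By (\ref{y0}), the number $(1+\beta)/(a^2+1+\beta)$ is therefore a nonzero algebraic integer. All conjugates of $\beta$ lie in $[-2,2]$. If $a\ge2$, then all conjugates of this number have absolute value less than $1$, which is impossible. Hence $a=1$.

Now $y_0^2=2+\beta=|1+q|^2$. By (\ref{yi}), $|y_i|\le2$ for all $i$, so $\rho(A)\le3$. For $i\ge2$ the principal submatrix of $A$ on $\{i-1,i\}$ has spectral radius $1+b_i$. By Lemma \ref{lem:pf}(ii), $b_i=1$. Thus $A=\cB'_d$.
\end{proof}

\begin{lemma}\label{lem:noloop}
If $q\ne\pm1$ and $a_1=0$, then $A$ is $\cA_d$ or $\cB_d$.
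\end{lemma}
\begin{proof}
By (\ref{e3}) at $i=1$ we have $w=0$, so $y_i=\theta_i$. For $1\le i<d$ we have $qr_i=r_{i+1}\ne1$. So (\ref{e2}) and induction give $a_i=0$ for $i<d$. The cases $i=0,1$ of (\ref{e4}) are
\begin{equation}\label{th01}
\theta_0=u(r^{-1}-qr),\qquad \theta_1=u(r-qr^{-1})+ub_2^2(q^{-1}r^{-1}-q^2r).
\end{equation}
By (\ref{row1}) at $j=1$ we have $\theta_0^2-1=b_2v_2$. Multiplying the expressions for $\theta_0$ in (\ref{y}) and (\ref{th01}), we get
\begin{equation}\label{b2v2}
(1-q^2)\,b_2v_2=qr^{-2}(1-r^4).
\end{equation}
Comparing the expressions for $\theta_1/\theta_0$ from (\ref{y}) and (\ref{th01}), we get
\begin{equation}\label{b2}
q(1+q^2)(1-r^4)=b_2^2\,(r^2+q)(1-q^3r^2).
\end{equation}

Suppose that $b_2\ge2$. By (\ref{b2v2}), $1-r^4$ is nonzero and divisible by $b_2$. So $b_2=2$ and $r^4=-1$, and then (\ref{b2v2}) shows that $1-q^2$ is a unit. By (\ref{b2}), $2$ divides $1+q^2$, and hence also $1-q^2$. This is a contradiction. Therefore $b_2=1$, and (\ref{b2}) becomes
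\[
(q^3-r^2)(1+qr^2)=0 .
\]

Suppose that $qr^2=-1$. Then $v_2=1$ by (\ref{b2v2}). If $d\ge3$, then (\ref{row1}) at $j=2$ gives $b_3v_3=0$, which is impossible. If $d=2$, it gives $a_2=0$, so $A=\cA_2$, which we have excluded.

Hence $r^2=q^3$. The two expressions for $\theta_0$ give $g^2(1-qr^2)=(1-q^2)(r^2+q)$, that is, $g^2(1-q^4)=q(1-q^4)$. Since $q^4=t_2\ne1$, we have $|g|=1$. By (\ref{y}), $|\theta_i|\le2$ for all $i$. As $a_1=0$, the result follows from Corollary \ref{cor:small}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Use the notation of Definition \ref{def:set}. First let $d=1$. Then $A=J(0,a)$ for some $a$, and $\theta_0\theta_1=-1$. Equation (\ref{row3}) at $j=1$ gives $a\theta_0=-(t_1+t_1^{-1})$. If $a\ge1$, then $\theta_0$ is irrational, with conjugates $(a\pm\sqrt{a^2+4})/2$. So $a(a+\sqrt{a^2+4})\le4$, and $a=1$. Thus $A$ is $\cA_1$ or $\cB_1$.

Next let $d\ge2$. If $A$ is not $\cA_2$, then Theorem \ref{thm:aw} applies, and Lemmas \ref{lem:q1}--\ref{lem:noloop} show that $A$ is $\cA_d$, $\cB_d$ or $\cB'_d$.

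In each case the recurrence $x_{i+1}=(x_1-a_i)x_i-x_{i-1}$ expresses every fusion matrix as a polynomial in $A$. So $A$ determines the fusion ring, which is therefore the corresponding ring in Example \ref{ex:su2}.
\end{proof}

\section{Concluding remarks}

Here are the relations of Theorem \ref{thm:aw} for the first series in Example \ref{ex:su2}.

\begin{example}
For $SU(2)$ at level $d\ge3$, put $q^{1/2}=\exp\bigl(\pi\sqrt{-1}/(2d+4)\bigr)$. Then $\theta_i=q^{i+1}+q^{-i-1}$ and $r_i=q^{i+1/2}$. Equation (\ref{e1}) holds with $u=q^{1/2}/(1-q^2)$ and $w=0$. So (\ref{aw1}) becomes
\[
q^{1/2}A^*A-q^{-1/2}AA^*=(q-q^{-1})B ,
\]
and (\ref{aw2}), (\ref{aw3}) are obtained by permuting $A,A^*,B$ cyclically.
\end{example}

\noindent The normalized $S$-matrix and the twists of a modular tensor category over $\mathbb C$ satisfy Definition \ref{def:md}, whether or not the category is unitary; see \cite[Chapter 8]{EGNO} and \cite[Section 2]{BNRW}. So Theorem \ref{thm:main} has the following consequence.

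\begin{corollary}
Let $X\neq\mathbf 1$ be a self-dual simple object of a modular tensor category over $\mathbb C$, and suppose that the fusion graph of $X$ is a tree. Then the category has the fusion rules of $SU(2)$ at some level, or of the integer-spin part of $SU(2)$ at an odd level. In particular $X$ has Frobenius--Perron dimension less than $3$.
\end{corollary}

\noindent Finally, Theorem \ref{thm:main} becomes false if $T$ is omitted, or if $T$ is only required to be unitary.

\begin{example}
For $d\ge1$, consider the symmetric orthogonal matrix
\[
S_{jk}=\sqrt{\tfrac2{d+1}}\,\sin\frac{\pi(2j+1)(2k+1)}{4d+4},\qquad 0\le j,k\le d .
\]
It gives $N_1=J(0,1,\dots,1,2)$. The ring is obtained from the even-index subring of $SU(2)$ at level $4d+2$ by identifying the indices $2j$ and $4d+2-2j$. So conditions (i) and (iv) of Definition \ref{def:md} hold. By Theorem \ref{thm:main}, no $T$ completes $S$ to a modular datum.
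\end{example}

\begin{example}
For an integer $a\ge2$ put $\theta=(a-\sqrt{a^2+4})/2$. Since $0<-a\theta<1$, there is $t$ with $|t|=1$ and $t+t^{-1}=-a\theta$. Put
\[
S=\frac1{\sqrt{1+\theta^2}}\begin{pmatrix}1&\theta\\ \theta&-1\end{pmatrix},\qquad T=\begin{pmatrix}1&0\\0&t\end{pmatrix}.
\]
Then $(\mathrm{tr}\,ST)^2=\det ST$, so $(ST)^3$ is scalar. Also $S^2=I$ and $N_1=J(0,a)$. All conditions of Definition \ref{def:md} hold, except that $t$ is not a root of unity.
\end{example}

\end{document}
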